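\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\WO}{\operatorname{WO}}
\newcommand{\WS}{\operatorname{WS}}
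\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Quasi-admissibility of Whittaker supports]
{A short proof of the quasi-admissibility of Whittaker supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whittaker quotient, nilpotent orbit, admissible orbit,
Slodowy slice, root exchange, metaplectic group.}

\begin{abstract}
Let $\pi$ be a smooth representation of a finite central extension of a
real or $p$-adic reductive group. Gomez, Gourevitch and Sahi proved that
the maximal nilpotent orbits for which $\pi$ has a non-zero generalized
Whittaker quotient are quasi-admissible.

We give a short proof in the same generality. It deforms a different family
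of unipotent subgroups, chosen so that every obstruction is a homogeneous
point of a Slodowy slice. This makes the theory of quasi-Whittaker
quotients unnecessary. The same argument gives the comparison of
generalized and degenerate Whittaker quotients at maximal orbits, and the
theorem on quasi-cuspidal representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Generalized Whittaker quotients are the local counterparts of Fourier
coefficients of automorphic forms. They attach nilpotent orbits to a
representation, and a basic problem is to decide which orbits can be the
largest ones; see \cite{MW,Mog,JLS,GGS}.

Throughout, $F$ is the real field or a $p$-adic field, $\mathbf G$ is a
connected reductive $F$-group with Lie algebra $\fg$, and
$G\to\mathbf G(F)$ is a central extension with finite kernel. We fix a
smooth representation $\pi$ of $G$, which for $F=\R$ is a Fr\'echet
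representation of moderate growth. It need not be admissible or finitely
generated. Write $\WO(\pi)$ for the set of nilpotent orbits
$G\varphi\subset\fg^*$ whose generalized Whittaker quotient $\pi_\varphi$
is non-zero (\S\ref{subsec:Whit}). Orbits are ordered by inclusion of
their closures in the topology given by $F$, and the maximal elements of
$\WO(\pi)$ form the \emph{Whittaker support} $\WS(\pi)$.

The stabilizer $G_\varphi$ acts on the symplectic space
$\fg/\fg_\varphi$, and so has a metaplectic double cover
$\widetilde{G_\varphi}$. The orbit $G\varphi$ is \emph{quasi-admissible}
if this cover has a non-zero finite-dimensional genuine representation.
Our purpose is to give a simpler proof of the main theorem of Gomez,
Gourevitch and Sahi \cite{GGS}.

\begin{introthm}[\S\ref{sec:A}]\label{thm:A}
Every orbit in $\WS(\pi)$ is quasi-admissible.
\end{introthm}

For classical $p$-adic groups this goes back to \cite{Mog,JLS}. For
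finite length representations of linear $p$-adic groups, $\pi_\varphi$ is
itself finite-dimensional at a maximal orbit \cite{MW,Var}, and the whole
set $\WO(\pi)$ is described in the recent preprint \cite{Deng}. These last
results rest on the local character expansion, which is not available in
our generality. The only proof of the full statement that we know is that
of \cite{GGS}.

\subsection{Additional results}

The argument also proves three more theorems of \cite{GGS}, whose
lettering we keep.

\begin{introthm}[\S\ref{subsec:B}]\label{thm:B}
Suppose that $F$ is $p$-adic and all the proper Jacquet modules of $\pi$
vanish. Then no orbit in $\WS(\pi)$ meets the Lie algebra of a Levi
subgroup of a proper parabolic $F$-subgroup.
\end{introthm}

Let $\gamma$ be an $\fsl_2$-triple attached to $\varphi$. The unipotent
elements of its centralizer $G_\gamma$ generate a subgroup $M_\gamma$,
and a double cover $\widetilde{M_\gamma}$ of this subgroup acts on
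$\pi_\varphi$ (\S\ref{subsec:cov}).

\begin{introthm}[\S\ref{subsec:C}]\label{thm:C}
Let $G\varphi\in\WS(\pi)$. For $p$-adic $F$, each element of
$\widetilde{M_\gamma}$ acts on $\pi_\varphi$ as $\Id$ or $-\Id$. For
$F=\R$, each vector of $\pi_\varphi^*$ lies in a finite-dimensional
$\widetilde{M_\gamma}$-stable subspace.
\end{introthm}

\begin{introthm}[\S\ref{sec:D}]\label{thm:D}
Let $G\varphi\in\WS(\pi)$. For every Whittaker pair $(S,\varphi)$ the
degenerate Whittaker quotient $\pi_{S,\varphi}$ is non-zero. For $p$-adic
$F$, the surjection $\pi_\varphi\to\pi_{S,\varphi}$ of
\cite[Theorem A]{GGS17} is bijective.
\end{introthm}

We do not treat the global results of \cite{GGS}, or those on non-maximal
orbits.

\subsection{Structure of the paper}

Definitions and classical facts are collected in \S\ref{sec:prel}. In
\S\ref{sec:vec} we prove the one analytic statement that we need,
Proposition \ref{prop:eigen}. It is a form of imprimitivity, close to
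\cite[Theorem 2.5.8]{dCl} but proved here directly.

The main argument is in \S\ref{sec:D}. Let $\gamma=(e,h,f)$ and let $Z$
be a rational semi-simple element commuting with $\gamma$. The method of
\cite{GGS17,GGS} is to follow the gradings defined by $S_t=h+tZ$, using
root exchange \cite{GRS}. There, an element of the centralizer $\fg_f$
joins the unipotent subgroup when its weight reaches $1$. The obstructions
to this step are characters $f+\psi$ in which $f$ has weight $-2$ and
$\psi$ has weight $-1$. To rule out these inhomogeneous characters,
\cite{GGS} introduces quasi-Whittaker quotients and a quasi-Whittaker
support. One induction then produces a larger orbit, and a second
identifies the two supports. The global algorithm of \cite{GGKPS} also
passes through such quotients.

We keep the gradings, but let an element of $\fg_f$ join only when its
weight reaches $2$. That is, we use the subalgebras
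\[
 \fn_t=[e,\fg]^{S_t}_{>1}\oplus(\fg_f)^{S_t}_{\ge2}.
\]
Now the obstructions $f+\psi$ are homogeneous of weight $-2$, and no
auxiliary support is needed. Letting $t$ decrease shows that such a
character can occur only in the closure of an orbit from $\WO(\pi)$. By
maximality $\psi=0$, and so $t$ can increase freely. A nilpotent
$x\in\fg_\gamma$ of positive $Z$-weight normalizes every $\fn_t$, because
it preserves $[e,\fg]$ and $\fg_f$, and it lies in $\fn_t$ for large $t$.
This forces $x$ to act unipotently on $\pi_\varphi$.

Theorems \ref{thm:B} and \ref{thm:C} are deduced in \S\ref{sec:BC} and
Theorem \ref{thm:A} in \S\ref{sec:A}. These deductions follow the plan of
\cite{GGS}. The ideas of carrying $x$ along a deformation and of
contracting the Slodowy slice by $Z$ also come from that paper, and a
single exchange along a complement to the centralizer appears in
\cite[\S6]{JLS}. A reader interested only in Theorem \ref{thm:A} may skip
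\S\ref{subsec:D} and \S\ref{subsec:B}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Fix a non-trivial unitary character $\chi$ of $F$. Identify $\fg^*$ with
$\fg$ by a non-degenerate invariant symmetric form extending the Killing
form of $[\fg,\fg]$, and write $f$ for the element corresponding to
$\varphi$. Centralizers are denoted $\fg_X$ and $G_X$. An element $S$ is
\emph{rational semi-simple} if $\ad S$ is diagonalizable with eigenvalues
in $\Q$. If $V$ is $\ad S$-stable, then $V^S_r$ is its subspace of weight
$r$, and $V^S_{\ge r}$, $V^S_{>r}$, $V^S_{<r}$, $V^S_{\le r}$ are the
evident sums.

Unipotent subgroups of $\mathbf G(F)$ lift uniquely to finite central
extensions \cite[Appendix I]{MWbook}. Thus $\exp X\in G$ is defined for
nilpotent $X$, compatibly with conjugation. For $F=\R$ all functionals are
continuous and all quotients are by closed subspaces.

\subsection{$\fsl_2$-triples}

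A \emph{Whittaker pair} $(S,\varphi)$ consists of a rational semi-simple
$S$ and a functional with $f\in\fg^S_{-2}$. By the graded
Jacobson--Morozov theorem (see e.g.\ \cite[Lemma 3.0.2]{GGS17}) we can
write $S=h+Z$, where $\gamma=(e,h,f)$ is an $\fsl_2$-triple and
$Z\in\fg_\gamma$ is rational semi-simple. If $f=0$ we take $\gamma=0$. Put
\[
 \fq:=[e,\fg],\qquad \omega(X,Y):=\varphi([X,Y]).
\]
The representation theory of $\fsl_2$ gives
\[
 \fg=\fq\oplus\fg_f=[f,\fg]\oplus\fg_e,\qquad \fq^\perp=\fg_e,\qquad
 \fg_f\subset\fg^h_{\le0},\qquad \fg_e\subset\fg^h_{\ge0},
\]
and all these summands are stable under $h$ and $\fg_\gamma$. The form
$\omega$ is $Z$-invariant and has radical $\fg_f$. It vanishes on
$\fg^S_a\times\fg^S_b$ unless $a+b=2$, so it pairs $\fq^S_s$ perfectly
with $\fq^S_{2-s}$.

\begin{lem}\label{lem:slice}
Let $\psi\in(\fg_e)^S_{-2}$. Then $f\in\overline{G(f+\psi)}$. If also
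$f+\psi\in\overline{Gf}$, then $\psi=0$.
\end{lem}

\begin{proof}
The $h$-weights of $\psi$ are non-negative, so its $Z$-weights are
negative. A negative multiple of the $Z$-grading is induced by a
cocharacter $\nu$ of $\mathbf G$, and
$\nu(c)(f+\psi)=f+\nu(c)\psi\to f$ as $c\to0$. This proves the first
claim. The orbit $Gf$ is a locally closed submanifold whose tangent space
at $f$ is complementary to $\fg_e$. Hence $f$ is an isolated point of
$\overline{Gf}\cap(f+\fg_e)$, which proves the second.
\end{proof}

We will also use the classical fact that
\begin{equation}\label{eq:fin}
 G_S\text{ has finitely many orbits on }\fg^S_{-2},
 \text{ all of them locally closed.}
\end{equation}
See \cite{Vin} for the statement over $\bar F$, and \cite[\S6]{BS} for
the passage to $F$-points.

\subsection{Degenerate Whittaker quotients}\label{subsec:Whit}

For an $\omega$-isotropic subalgebra $\fk\subset\fg^S_{>0}$, let
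$\pi_\fk$ be the largest quotient of $\pi$ on which $\exp X$ acts by
$\chi(\varphi(X))$ for all $X\in\fk$.

Let $\sigma$ be the smooth oscillator representation of
$U=\exp\fg^S_{\ge1}$ attached to $\chi^{-1}\circ\varphi$. (Our $\chi$ is
inverse to that of \cite{GGS}.) The \emph{degenerate Whittaker quotient}
is the space of coinvariants
\[
 \pi_{S,\varphi}:=(\ind_U^G\sigma\otimes\pi)_G=(\sigma\otimes\pi)_U ,
\]
with Schwartz induction and completed tensor products if $F=\R$. Every
maximal isotropic subspace $\fl\subset\fg^S_{\ge1}$ gives a Schr\"odinger
model of $\sigma$, induced from $\exp\fl$. Frobenius reciprocity then
gives the usual description (cf.\ \cite[\S\S2.4--2.5]{GGS17}):
\begin{equation}\label{eq:pol}
 \pi_{S,\varphi}\cong\pi_\fl,\qquad
 \fl=\fg^S_{>1}\oplus(\fg_f)^S_1\oplus\fm,\qquad
 \fm\subset\fq^S_1\text{ any Lagrangian}.
\end{equation}
The \emph{generalized Whittaker quotient} is
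$\pi_\varphi:=\pi_{h,\varphi}$. Up to isomorphism it depends only on
$G\varphi$.

\subsection{Covering groups}\label{subsec:cov}

Let $\widetilde{G_\gamma}$ be the pullback to $G_\gamma$ of the
metaplectic double cover of $\mathrm{Sp}(\fg^h_1,\omega)$, and let
$\widetilde{M_\gamma}\subset\widetilde{G_\gamma}$ be the preimage of
$M_\gamma$. We write $\{1,\zeta\}$ for the kernel of any of our double
covers. A representation is \emph{genuine} if $\zeta$ acts by $-\Id$.

For $S=h$, the group $\widetilde{G_\gamma}$ acts on $\sigma$ by the Weil
representation \cite{Weil}, and so acts smoothly and genuinely on
$\pi_\varphi=(\sigma\otimes\pi)_U$. If a nilpotent $x\in\fg_\gamma$
normalizes $\fl$, then $\exp x\in\widetilde{G_\gamma}$ acts in the
Schr\"odinger model by conjugating the argument. Under \eqref{eq:pol}, its
action on $\pi_\fl$ is therefore the one inherited from $\pi$.

The group $G_\varphi$ is the semidirect product of $G_\gamma$ and a
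unipotent radical, and the latter lifts to a normal subgroup of
$\widetilde{G_\varphi}$. The covers $\widetilde{G_\varphi}$ and
$\widetilde{G_\gamma}$ agree over the identity component
$\mathbf G_\gamma^\circ$ of the algebraic centralizer (cf.\
\cite[\S4]{Nev}). Indeed, $\fg/\fg_f\cong\fg^h_1\oplus(V\oplus V^*)$ with
$V=\fg^h_{\ge2}$. Each $\fg^h_i$ is self-dual, so $\mathbf G_\gamma^\circ$
acts on $V$ through $\mathrm{SL}(V)$, over which the metaplectic cover of
$\mathrm{Sp}(V\oplus V^*)$ splits.

\section{Some technical lemmas on vector groups}\label{sec:vec}

Let $A$ be a finite-dimensional $F$-vector space. An \emph{$A$-module} is
a smooth representation $(\rho,E)$ of $A$. For $F=\R$ we ask that $E$ be
Fr\'echet and that each continuous seminorm $p$ satisfy
$p(\rho(a)v)\le(1+|a|)^Nq(v)$ for some $N$ and some continuous seminorm
$q$. Unipotent subgroups of $G$ act with this growth on $\pi$ and on its
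quotients. A \emph{$\xi$-eigenfunctional}, for $\xi\in A^*$, is a non-zero
$\mu\in E^*$ with $\mu\circ\rho(a)=\chi(\xi(a))\mu$ for all $a$.

For $w\in C_c^\infty(A^*,E)$ put, using dual Haar measures,
\[
 T(w):=\int_A\rho(a)\Big(\int_{A^*}\chi(-\eta(a))\,w(\eta)\,d\eta\Big)da .
\]
The formula $\phi\cdot v:=T(\phi\otimes v)$ makes $E$ a module over
$C_c^\infty(A^*)$ with pointwise multiplication. For $\lambda\in E^*$,
the distribution $\phi\mapsto\lambda(\phi\cdot v)$ is the Fourier
transform of the matrix coefficient $a\mapsto\lambda(\rho(a)v)$. Let
$\supp E\subset A^*$ be the smallest closed set supporting all these
distributions. It is non-empty if $E\ne0$, and can only shrink on passing
to a quotient. If a subspace $A'$ acts by $\chi\circ\xi$, then
$\supp E\subset\xi+(A')^\perp$.

We say that $A$ acts \emph{unipotently} if $\supp E\subset\{0\}$. For
$p$-adic $F$ this means that $A$ acts trivially. For $F=\R$ it means that
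the matrix coefficients are polynomials. The growth condition bounds their
degrees in terms of $\lambda$ alone, so this is equivalent to local
nilpotence of the Lie algebra of $A$ on $E^*$. In both cases it suffices
to check unipotence on lines spanning $A$.

For an affine function $\ell(\eta)=\eta(a)+c$ on $A^*$ put
$\rho(\ell):=\chi(c)\rho(a)$. A \emph{symmetry group} of $E$ is a second
countable Lie group $H$ over $F$ acting smoothly on $E$, and analytically
by affine maps on $A^*$, so that
\[
 g\rho(\ell)g^{-1}=\rho(\ell\circ g^{-1})\qquad(g\in H).
\]
It preserves $\supp E$, and $g$ carries $\xi$-eigenfunctionals to
$g\xi$-eigenfunctionals.

\begin{prop}\label{prop:eigen}
If $H$ is a symmetry group of $E$ and the orbit $H\xi$ is an open subset
of $\supp E$, then $E$ has a $\xi$-eigenfunctional.
\end{prop}

\begin{proof}
First let $F$ be $p$-adic. Take a compact open $\Omega\ni\xi$ with
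$\Omega\cap\supp E\subset H\xi$. Then $1_\Omega\cdot E$ is a non-zero
direct summand of $E$ supported in $H\xi$. It has a character as a
subquotient, and hence as a quotient, because twisted coinvariants are
exact \cite[2.35]{BZ}. This character lies in $H\xi$, and we translate it
to $\xi$.

Now let $F=\R$. Let $\dot\ell$ be the generator of
$u\mapsto\rho(u\ell)$ divided by $\chi'(0)$. We use three properties of
$T$.
\begin{enumerate}[(a)]
\item For $\lambda\in E^*$ there are an integer $k$ and a continuous
seminorm $q$ with
$|\lambda(Tw)|\le C\max_{|\alpha|\le k}\sup q(\partial^\alpha w)$, where
$C$ is uniform for $w$ supported in a given compact set. This follows from
the growth condition and integration by parts.
\item $Tw=0$ if the support of $w$ misses $\supp E$. This holds because
$C_c^\infty(\Omega)\otimes E$ is dense in $C_c^\infty(\Omega,E)$ for every
open $\Omega$.
\item If $\ell_\eta$ is a smooth family of affine functions, then
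\[
 T\big(\eta\mapsto\dot\ell_\eta w(\eta)\big)
 =T\big(\eta\mapsto\ell_\eta(\eta)w(\eta)\big).
\]
Indeed, a shift of the variable $a$ gives
$T(\rho(u\ell)w)=T(\chi(u\ell)w)$. Differentiating at $u=0$ proves the
claim for a constant family. In general, expand $\ell_\eta$ in a basis and
absorb the coefficients into $w$.
\end{enumerate}

The orbit $H\xi$ is locally closed, hence a submanifold. Compose a local
retraction onto it with a local section of $H\to H\xi$. This gives an open
$\Omega\ni\xi$ and a smooth map $\Omega\to H$, $\eta\mapsto g_\eta$, with
$g_\eta\xi=\eta$ for $\eta\in\Omega\cap\supp E$. Since $\xi\in\supp E$, we
can choose $\lambda$ so that $\lambda\circ T$ is non-zero on
$C_c^\infty(\Omega,E)$. For $\phi\in C_c^\infty(\Omega)$ define
$\mu_\phi\in E^*$ by
\[
 \mu_\phi(v):=\lambda\big(T(\eta\mapsto\phi(\eta)g_\eta v)\big).
\]
Pointwise application of $g_\eta$ is a topological automorphism of
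$C_c^\infty(\Omega,E)$. By the density used in (b), we can therefore fix
$\phi$ with $\mu_\phi\ne0$.

Let $\ell(\xi)=0$. The function
$\ell^\sharp(\eta):=\ell(g_\eta^{-1}\eta)$ vanishes on
$\Omega\cap\supp E$, and (c) with $\ell_\eta=\ell\circ g_\eta^{-1}$ gives
\[
 \mu_\phi\circ\dot\ell=\mu_{\phi\ell^\sharp}.
\]
By (a) and (b), for every $v$ the distribution
$\phi'\mapsto\mu_{\phi'}(v)$ has order at most $k$ and is supported in
$\supp E$. So it kills every test function whose derivatives of order at
most $k$ vanish on $\supp E$ \cite[Theorem 2.3.3]{Hor}. Hence
$\mu_\phi\circ\dot\ell_1\cdots\dot\ell_{k+1}=0$ whenever all the $\ell_i$
vanish at $\xi$. A longest non-zero expression
$\mu_\phi\circ\dot\ell_1\cdots\dot\ell_j$ of this kind is killed by every
$\dot\ell$ with $\ell(\xi)=0$, and so is a $\xi$-eigenfunctional.
\end{proof}

Write $E_A$ for the coinvariants of $A$. We will apply the next corollary
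in two situations: when $H$ acts transitively on $A^*$, and when $H$ is
trivial and $A$ acts unipotently.

\begin{cor}\label{cor:coinv}
Let $H$ be a symmetry group of $E$ with $\supp E\subset H\cdot0$.
\begin{enumerate}[(i)]
\item If $E\ne0$ then $E_A\ne0$.
\item Let $E$ also be a module over a vector group $B$ that commutes with
$A$ and $H$. If $B$ acts unipotently on $E_A$, then it acts unipotently on
$E$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The support is non-empty and $H$-stable, so it equals $H\cdot0$.
Apply Proposition \ref{prop:eigen} with $\xi=0$.

(ii) Let $\phi\in C_c^\infty(B^*\setminus\{0\})$, and choose $\phi'$ in
the same space with $\phi\phi'=\phi$. The groups $A$, $B$ and $H$ act on
$E':=E/\{v:\phi\cdot v=0\}$. The function $\phi'$ acts as the identity on
$E'$ and as zero on $E_A$, so their common quotient $E'_A$ vanishes. By
(i), $E'=0$. Thus $\phi$ kills $E$.
\end{proof}

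\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Let $(S,\varphi)$ be a Whittaker pair, with $S=h+Z$ as in
\S\ref{sec:prel}. For rational $t\ge0$ put $S_t:=h+tZ$, and abbreviate the
superscript $S_t$ to $t$. Each $(S_t,\varphi)$ is a Whittaker pair. Define
\[
 \fn_t:=\fq^t_{>1}\oplus(\fg_f)^t_{\ge2}=\fq^t_{>1}+\fg^t_{\ge2},\qquad
 \fu_t:=\fn_t\oplus\fq^t_1,\qquad E_t:=\pi_{\fn_t}.
\]
Any subspace between $\fg^t_{\ge2}$ and $\fg^t_{\ge1}$ is a subalgebra,
and $\fn_t$ is isotropic. Put also
\[
 \fq_t^+:=\fq^t_1\cap\fg^Z_{>0},\qquad
 \fq_t^-:=\fq^t_1\cap\fg^Z_{<0},\qquad \fa_t:=(\fg_f)^t_2 .
\]
The spaces $\fq_t^\pm$ are isotropic because $\omega$ is $Z$-invariant.
Since $\fg_f\subset\fg^h_{\le0}$, we have
$(\fg_f)^t_{>0}\subset\fg^Z_{>0}\subset\Ker\varphi$. Comparing joint
weights of $h$ and $Z$, we find for small rational $\eps>0$ that
\[
 \fn_{t+\eps}=\fn_t\oplus\fq_t^+,\qquad
 \fn_{t-\eps}=\fq^t_{>1}\oplus\fq_t^-\oplus(\fg_f)^t_{>2},
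\]
where the second formula requires $t>0$. Consequently
\begin{equation}\label{eq:step}
 E_{t+\eps}=(E_t)_{\fq_t^+},\qquad
 (E_{t-\eps})_{\fa_t}=(E_t)_{\fq_t^-}.
\end{equation}
The subalgebra $\fn_t$ jumps at only finitely many values of $t$. We may
therefore argue by induction on $t$, in either direction, by passing
between $t-\eps$, $t$ and $t+\eps$.

\subsection{Basic comparison lemmas}

No maximality is assumed in this subsection.

\begin{lem}\label{lem:exch}
Let $1\le s<2$, let $\fk=\fq^S_{>s}+\fg^S_{\ge2}$, and let
$A\subset\fq^S_s$ be isotropic. Then $\pi_\fk$ is an $A$-module with
symmetry group $\exp\fg^S_{\ge2-s}$, and the elements of
$\exp\fq^S_{2-s}$ induce all translations of $A^*$. In particular,
$\pi_\fk\ne0$ implies $\pi_{\fk\oplus A}\ne0$.
\end{lem}

\begin{proof}
We have $[\fg^S_{\ge2-s},\fk]\subset\fg^S_{>2}\subset\fk\cap\Ker\varphi$,
so $\exp\fg^S_{\ge2-s}$ acts on $\pi_\fk$. This group contains $\exp A$,
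and $X\mapsto\exp X$ defines an action of $A$ because
$[A,A]\subset\fg^S_{\ge2}\cap\Ker\varphi$. For $Y\in\fg^S_{\ge2-s}$ and
$X\in A$ we have $[Y,X]\in\fg^S_{\ge2}$ and
$\Ad(\exp Y)X\in X+[Y,X]+\fg^S_{>2}$. Hence, on $\pi_\fk$,
\[
 \exp(Y)\exp(X)\exp(-Y)=\chi(\omega(Y,X))\exp(X).
\]
So $\exp Y$ translates $A^*$ by $-\omega(Y,\cdot)$. As $\omega$ pairs
$\fq^S_{2-s}$ perfectly with $\fq^S_s$, all translations occur. The last
claim is Corollary \ref{cor:coinv}(i).
\end{proof}

\begin{lem}\label{lem:down}
If $\pi_{\fg^S_{\ge2}}\ne0$ then $\pi_\varphi\ne0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:exch} with $A=\fq^S_s$, letting $s$ run through the
weights in $(1,2)$ in decreasing order. This gives $E_1\ne0$.

Now let $t$ decrease and use \eqref{eq:step}. If $E_{t+\eps}\ne0$ then
$E_t\ne0$. If $E_t\ne0$ and $t>0$, then $(E_t)_{\fq_t^-}\ne0$ by Lemma
\ref{lem:exch} for $S_t$ and $s=1$, so $E_{t-\eps}\ne0$. Thus $E_0\ne0$.
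Finally, apply Lemma \ref{lem:exch} to $h$ and a Lagrangian
$A\subset\fq^h_1=\fg^h_1$. By \eqref{eq:pol} we get $\pi_\varphi\ne0$.
\end{proof}

Let $J_S$ be the space of coinvariants of $\exp\fg^S_{>2}$ in $\pi$. It is
a $\fg^S_2$-module, with support in $(\fg^S_2)^*=\fg^S_{-2}$ and with
symmetry group $G_S$.

\begin{cor}\label{cor:supp}
Each point of $\supp J_S$ lies in the closure of an orbit from $\WO(\pi)$.
\end{cor}

\begin{proof}
By \eqref{eq:fin}, $\supp J_S$ is a finite union of locally closed
$G_S$-orbits. Those that are not open in it are nowhere dense in it. So
each point lies in the closure of an orbit $G_S\Phi$ that is open in
$\supp J_S$. By Proposition \ref{prop:eigen}, $J_S$ has a
$\Phi$-eigenfunctional. Lemma \ref{lem:down}, for the Whittaker pair
$(S,\Phi)$, now gives $G\Phi\in\WO(\pi)$.
\end{proof}

\subsection{Key propositions}

For the rest of \S\ref{sec:D} assume that $G\varphi\in\WS(\pi)$.

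\begin{prop}\label{prop:a}
For every $t>0$, the space $\fa_t$ acts unipotently on $E_{t-\eps}$.
\end{prop}

\begin{proof}
We have $\fq^t_2+\fg^t_{>2}\subset\fn_{t-\eps}\subset\fg^t_{\ge1}$.
Therefore $E_{t-\eps}$ is a quotient of the $\fg^t_2$-module $J_{S_t}$,
and $\fq^t_2$ acts on it by $\chi\circ\varphi$. Since $\fq^\perp=\fg_e$,
any point of its support has the form $f+\psi$ with
$\psi\in(\fg_e)^t_{-2}$.

By Corollary \ref{cor:supp}, $f+\psi\in\overline\cO$ for some
$\cO\in\WO(\pi)$. Lemma \ref{lem:slice} gives $f\in\overline\cO$, so
$\cO=Gf$ by maximality, and then $\psi=0$ by the same lemma. The support
is thus contained in $\{f\}$. In other words, the matrix coefficients of
$\fg^t_2$ are products of $\chi\circ\varphi$ with polynomials (constants,
if $F$ is $p$-adic). It remains to recall that $\varphi(\fa_t)=0$.
\end{proof}

\begin{prop}\label{prop:main}
\leavevmode
\begin{enumerate}[(i)]
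\item $E_t\ne0$ for all $t\ge0$.
\item Let $t_0>0$, and let $x\in\fg_f$ be a joint eigenvector of $h$ and
$Z$ with positive $Z$-weight. If $x\in\fg_\gamma$ or
$x\in\fg^{t_0}_{\ge1}$, then $\exp(Fx)$ acts unipotently on $E_{t_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The space $E_0$ maps onto $\pi_\varphi\ne0$. Let $t$ increase. Lemma
\ref{lem:exch} takes us from $t$ to $t+\eps$. If $E_{t-\eps}\ne0$, then
$(E_{t-\eps})_{\fa_t}\ne0$ by Proposition \ref{prop:a} and Corollary
\ref{cor:coinv}(i), so $E_t\ne0$ by \eqref{eq:step}.

(ii) For $t\ge t_0$ we have $x\in\fg^t_{>0}$, and we claim that
\[
 [x,\fu_t]\subset\fn_t\cap\Ker\varphi .
\]
Indeed, $[x,\fg]\subset\Ker\varphi$ because $x\in\fg_f$. If
$x\in\fg_\gamma$, then $\ad x$ preserves $\fq$ and $\fg_f$ and strictly
raises weights. If $x\in\fg^{t_0}_{\ge1}$, then
$[x,\fu_t]\subset\fg^t_{\ge2}$. This proves the claim.

It follows that $B:=\exp(Fx)$ acts on $E_t$ and commutes there with
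$\exp\fu_t$. For $t>t_0$ it also commutes with $\fa_t$ on $E_{t-\eps}$,
since $[x,\fa_t]\subset\fg^t_{>2}$.

For large $t$ we have $x\in\fg^t_{>2}$, so $B$ acts trivially on $E_t$.
Let $t$ decrease to $t_0$. Suppose that $B$ is unipotent on
$E_{t+\eps}=(E_t)_{\fq_t^+}$. By Lemma \ref{lem:exch} we may apply
Corollary \ref{cor:coinv}(ii) with $A=\fq_t^+$ and $H=\exp\fu_t$, so $B$
is unipotent on $E_t$. Next suppose that $B$ is unipotent on $E_t$, with
$t>t_0$. Then it is unipotent on the quotient
$(E_t)_{\fq_t^-}=(E_{t-\eps})_{\fa_t}$. By Proposition \ref{prop:a} we may
apply Corollary \ref{cor:coinv}(ii) with $A=\fa_t$ and trivial $H$, so $B$
is unipotent on $E_{t-\eps}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}\label{subsec:D}

Let $\fm\subset\fq^S_1$ be a Lagrangian. Then
$E:=\pi_{\fn_1\oplus\fm}\ne0$ by Proposition \ref{prop:main}(i) and Lemma
\ref{lem:exch}. Put $\fb:=\bigoplus_{1\le s<2}(\fg_f)^S_s$. Since
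$[\fb,\fg^S_{\ge1}]\subset\fg^S_{\ge2}\cap\Ker\varphi$, the space $E$ is a
$\fb$-module. The action is unipotent by Proposition \ref{prop:main}(ii),
so $E_\fb\ne0$ by Corollary \ref{cor:coinv}(i). By \eqref{eq:pol},
$E_\fb\cong\pi_{S,\varphi}$.

Let $F$ be $p$-adic. The surjection of \cite[\S3]{GGS17} is by
construction a composition of isomorphisms that change the Lagrangian in
\eqref{eq:pol}, and of projections
\[
 \pi_\fr\to\pi_{\fr+(\fg_f)^t_1},\qquad 0<t\le1,\quad
 \fg^t_{>1}\subset\fr\subset\fg^t_{\ge1},\quad\fr\text{ isotropic}.
\]
Each $\pi_\fr$ is a quotient of $E_t$, on which $\exp((\fg_f)^t_1)$ acts
trivially by Proposition \ref{prop:main}(ii). So all these projections are
bijective. \qed

\begin{example}
We compare the two deformations on an example from \cite{GGS}. In
$\mathfrak{gl}_4$, with elementary matrices $e_{ij}$, take
$f=e_{21}+e_{43}$, $h=\diag(1,-1,1,-1)$ and $Z=\diag(2,2,-2,-2)$. Then
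$\fg_f\cap\fg^Z_{>0}$ is spanned by $e_{13}+e_{24}$ and $e_{23}$, of
weights $4t$ and $4t-2$. In \cite{GGS} these vectors enter at $t=1/4$ and
$t=3/4$. They enter $\fn_t$ at $t=1/2$ and $t=1$. At those values the
obstructions $f+c(e_{31}+e_{42})$ and $f+ce_{32}$, with $c\ne0$, are
homogeneous of weight $-2$. Their Jordan types $(3,1)$ and $(4)$ are
larger than $(2,2)$, so Corollary \ref{cor:supp} excludes them.
\end{example}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

\subsection{Proof of Theorem \ref{thm:C}}\label{subsec:C}

Let $x\in\fg_\gamma$ be a non-zero nilpotent. As $\fg_\gamma$ is
reductive, the Jacobson--Morozov theorem gives a rational semi-simple
$Z\in\fg_\gamma$ with $[Z,x]=2x$. By Proposition \ref{prop:main}(ii),
$\exp(Fx)$ acts unipotently on $E_\eps$ for small $\eps>0$, where
\[
 \fn_\eps=\fg^h_{\ge2}\oplus(\fg^h_1\cap\fg^Z_{>0}).
\]
Adding a Lagrangian of $\fg^h_1\cap\fg^Z_0$ to $\fn_\eps$ gives a maximal
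isotropic subspace $\fl\subset\fg^h_{\ge1}$ normalized by $x$. By
\S\ref{subsec:cov}, $\exp(Fx)\subset\widetilde{G_\gamma}$ acts unipotently
on the quotient $\pi_\fl\cong\pi_\varphi$ of $E_\eps$. These one-parameter
subgroups and $\zeta$ generate $\widetilde{M_\gamma}$, which settles the
$p$-adic case.

Let $F=\R$. The nilpotent elements of $\fg_\gamma$ span an ideal $\fs$.
Choose a basis $x_1,\dots,x_n$ of $\fs$ consisting of nilpotents. Each
$x_i$ is locally nilpotent on $\pi_\varphi^*$. So for
$\lambda\in\pi_\varphi^*$, only finitely many of the vectors
$x_1^{k_1}\cdots x_n^{k_n}\lambda$ are non-zero. Their span is
$\fs$-stable by the Poincar\'e--Birkhoff--Witt theorem. It is
$\widetilde{M_\gamma}$-stable because, for nilpotent $x\in\fs$, the
element $\exp x$ acts on it by a terminating exponential series. \qed

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:B}

Suppose that $G\varphi\in\WS(\pi)$ and that $f$ lies in the Lie algebra of
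a Levi subgroup of a proper parabolic $P$. Choose $\gamma$ in this Levi
subalgebra, and a rational semi-simple $Z$ in its center such that
$\fg^Z_{>0}$ is the Lie algebra of the unipotent radical of $P$. For large
$t$ we have $\fg^Z_{>0}\subset\fg^t_{>2}$. Then $E_t$ is a quotient of the
Jacquet module of $\pi$ along $P$, and so vanishes. This contradicts
Proposition \ref{prop:main}(i). \qed

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $G\varphi\in\WS(\pi)$. Write the reductive group
$\mathbf G_\gamma^\circ$ as an almost direct product
$\mathbf M\mathbf K\mathbf T$. Here $\mathbf M$ is the product of the
isotropic almost $F$-simple factors, $\mathbf K$ is the product of the
anisotropic ones, and $\mathbf T$ is the connected center. We use three
classical facts. The unipotent elements of $\mathbf G_\gamma(F)$ generate
an open subgroup $\mathbf M(F)^+$ of finite index in $\mathbf M(F)$
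\cite[\S6]{BT}. The group $\mathbf K(F)$ is compact \cite{Pra}. On
$F$-points, an isogeny has open image of finite index \cite[\S6]{BS}.

Let $D$ be the finite central kernel of
$\widetilde{G_\gamma}\to\mathbf G_\gamma(F)$, and let $d=|D|$. Let
$M,K,T\subset\widetilde{G_\gamma}$ be the preimages of $\mathbf M(F)^+$,
$\mathbf K(F)$ and $\{z^d:z\in\mathbf T(F)\}$. The group $K$ centralizes
$M$, by uniqueness of unipotent lifts. The group $T$ centralizes $M$, $K$
and $T$, because commutators of their elements with a lift of
$z\in\mathbf T(F)$ lie in $D$ and are multiplicative in $z$. Thus
$\Gamma:=MKT$ is an open subgroup of finite index in
$\widetilde{G_\gamma}$, and its center $C$ contains $T$. The group
$C\cap M$ is finite, since it maps into the center of $\mathbf M$.

By Theorem \ref{thm:C}, $M=\widetilde{M_\gamma}D$ acts locally finitely on
$\pi_\varphi^*\ne0$. Take an irreducible finite-dimensional
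subrepresentation $W$. It is genuine, and it is continuous because its
matrix coefficients are matrix coefficients of $\pi_\varphi$. The finite
group $C\cap M$ acts on $W$ by a character, which we extend to a unitary
character $\theta$ of $C$. By the Peter--Weyl theorem, the compact group
$K$ has a non-zero finite-dimensional representation $W'$ on which
$C\cap K$ acts by $\theta$.

Multiplication $M\times K\times C\to\Gamma$ is a continuous surjective
homomorphism, hence open. If $mkc=1$, then $m$ commutes with $M$ as well
as with $K$ and $T$, so $m,k\in C$. Such a triple acts on
$W\otimes W'\otimes\theta$ by $\theta(mkc)=1$. Therefore
$W\otimes W'\otimes\theta$ descends to a genuine finite-dimensional
representation of $\Gamma$.

By \S\ref{subsec:cov} we may regard $\Gamma$ as a subgroup of
$\widetilde{G_\varphi}$. Its product with the unipotent radical is open
and of finite index. Extend the representation trivially across the
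radical and induce it to $\widetilde{G_\varphi}$. The result is genuine
and finite-dimensional, so $G\varphi$ is quasi-admissible. \qed

\end{document}
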